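\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[title]{appendix}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\diag}{diag}
\title{On the random phase approximation for parametric resonance in an expanding universe}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the linear equation that describes particle production by an oscillating inflaton field. Kofman, Linde and Starobinsky argued that, for large coupling $\lambda$, the expansion of the universe makes the phases of its solutions behave as random numbers. We prove the growth law given by this approximation for every large $\lambda$, for most modes, and during the whole stage of broad resonance. We then find the total number of particles. During this stage it grows by an average factor of $2$ per zero of the inflaton for most $\lambda$, and at the end of the resonance it equals $\exp((\pi/\sqrt2-2+o(1))\lambda)$ for all large $\lambda$. We also obtain the predicted log-normal law as an iterated limit.
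\end{abstract}

\section{Introduction}
Many problems of mechanics and physics lead to an oscillator with variable frequency,
\[
  \ddot X+\omega^2(t)X=0 .
\]
Two cases are classical. If $\omega$ is periodic, the growth of solutions is described by Floquet theory. If $\omega$ is large and stays away from zero, the action $(\dot X^2+\omega^2X^2)/(2\omega)$ is an adiabatic invariant.

Neither theory applies when $\omega$ is large, is not periodic, and comes close to zero many times. At each such moment the action is multiplied by a factor that depends on the phase of the solution. The best known example is \emph{preheating}, the production of particles after cosmic inflation. Here
\begin{equation}\label{e:omega}
  \omega^2=\lambda^2\phi^2(t)+\frac{k^2}{a^2(t)},\qquad \phi\approx\frac{\sin t}{t},\quad a\approx t^{2/3},
\end{equation}
where $\phi$ is the inflaton field, $a$ is the scale factor, $k$ is the wave number and $\lambda\gg1$ is the coupling. The action measures the number of particles in the mode $k$.

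Kofman, Linde and Starobinsky~\cite{KLS} (see also~\cite{Kofman}) computed that at a zero of $\phi$ a large number of particles is multiplied by
\begin{equation}\label{e:factor}
  1+2e^{-\pi\kappa^2}+2e^{-\pi\kappa^2/2}\sqrt{1+e^{-\pi\kappa^2}}\,\cos\vartheta ,
\end{equation}
where $\kappa$ is a rescaled wave number and $\vartheta$ is a phase. They proposed to treat the phases at different zeros as independent and uniformly distributed, and called this regime \emph{stochastic resonance}. The approximation predicts exponential growth without stability bands, a decrease at one quarter of the zeros for small $\kappa$, and a log-normal distribution. It has become a standard part of the theory of reheating.

Once randomness is assumed, the growth rate is easy to find: the logarithm of~\eqref{e:factor} has mean $\ln(1+e^{-\pi\kappa^2})$. This is the addition law for disordered wires~\cite{ATAF}, applied to cosmology in~\cite{AB}. Equations with true noise are studied in~\cite{ZMCB, BABW}. However, there is no noise in~\eqref{e:omega}. The phase gained after the $j$th zero is about $2\lambda/(\pi j)$. These numbers satisfy many approximate linear relations, and for $j\gg\sqrt\lambda$ neighbouring ones are almost equal. For late times Zlatev, Huey and Steinhardt~\cite{ZHS} proposed instead to integrate the Floquet exponent of the frozen equation. They argued that small $k$ dominate and found numerically a mean exponent between $0.1$ and $0.12$. We know of no proof of either description.

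The closest mathematical results concern Lyapunov exponents. Herman~\cite{Herman} and Avila and Bochi~\cite{AvB} computed the mean exponent of a product of matrices when all phases are shifted by a common angle. Kr\"uger~\cite{Kr2} obtained the random phase value for Szeg\H{o} cocycles over a skew-shift. Slowly varying Schr\"odinger operators are treated in~\cite{FK, Kr1}. These works do not cover~\eqref{e:omega}, where the coupling and the number of scatterings grow together and the phases have no prescribed arithmetic structure.

In this paper we justify both descriptions. Let $N$ be the number of zeros passed. The random phase growth law holds for most modes whenever $1\ll N\ll\lambda$, with no condition on $\lambda$ (Theorem~\ref{t:mode}). This range goes well beyond $N\lesssim\sqrt\lambda$, where the approximation was proposed. For most $\lambda$ the total number of particles is $2^{N+o(N)}$ (Theorem~\ref{t:total}), whereas the factor named as typical in~\cite{KLS, Kofman} is $3$. For $N$ of order $\lambda$ the integrated Floquet exponent gives the correct answer, and we compute the final yield (Theorem~\ref{t:end}). For generic backgrounds we also prove independence of the phases and the log-normal law, but only when $\lambda\to\infty$ before $N\to\infty$ (Theorem~\ref{t:clt}). All results concern the linear equation; the back reaction of the particles on $\phi$ is not considered.

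Section~\ref{s:overview} introduces the quantities needed to state the results in Section~\ref{s:results}. Section~\ref{s:details} describes one scattering. A plan of the proofs, which occupy the rest of the paper, is given in Section~\ref{s:plan}.

\section{Occupation numbers and phases (overview)}\label{s:overview}
We consider the equation
\begin{equation}\label{e:main}
  \ddot X+\big(\omega^2(t)+d(t)\big)X=0,\qquad \omega^2=\lambda^2\phi^2+k^2/a^2,\qquad t\ge\tau_0 ,
\end{equation}
where $d$ is a small correction. Let $t_1<t_2<\dots$ be the zeros of $\phi$, and set $\tau_j=(t_j+t_{j+1})/2$ for $j\ge1$. We use the variables
\begin{equation}\label{e:v}
  v_1=\frac{\omega X-i\dot X}{\sqrt{2\omega}},\qquad v_2=\frac{\omega X+i\dot X}{\sqrt{2\omega}} .
\end{equation}
The form $|v_2|^2-|v_1|^2=-2\im(\overline X\dot X)$ is conserved, and the transfer matrix $M_j$ from $\tau_{j-1}$ to $\tau_j$ belongs to $SU(1,1)$. The \emph{vacuum solution} is given by $v(\tau_0)=(0,1)$. Its \emph{occupation number} after $j$ zeros is
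\[
  n_j=|v_1(\tau_j)|^2=\Big(\frac{|\dot X|^2+\omega^2|X|^2}{2\omega}-\frac12\Big)\Big|_{t=\tau_j}.
\]
Thus $1+n_N=|(M_N\cdots M_1)_{22}|^2$. Note that $|P_{22}|\le\|P\|\le2|P_{22}|$ for $P\in SU(1,1)$. The \emph{total number of particles} is, up to a constant factor,
\[
  \mathcal N_N=\int_0^{\lambda^{A}}n_N\,k^2\,dk .
\]
The exponent $A\ge1$ in the ultraviolet cutoff is fixed, and the results do not depend on it.

The phases are
\[
  \theta_j^-=\int_{\tau_{j-1}}^{t_j}\omega\,dt,\qquad \theta_j^+=\int_{t_j}^{\tau_j}\omega\,dt,\qquad \theta_j=\theta_j^++\theta_{j+1}^- .
\]
The state of the vacuum solution on arrival at the $j$th zero is described by
\[
  u_j=e^{2i\theta_j^-}\frac{v_1(\tau_{j-1})}{v_2(\tau_{j-1})},\qquad |u_j|^2=\frac{n_{j-1}}{1+n_{j-1}} .
\]
Finally, set
\[
  b_j=|\dot\phi(t_j)|,\qquad \Lambda_j=\lambda b_j,\qquad \kappa_j^2=\frac{k^2}{a^2(t_j)\Lambda_j},\qquad W_j=\int_{t_j}^{t_{j+1}}|\phi|\,dt .
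\]

\section{Results}\label{s:results}
\subsection{Assumptions}\label{s:assumptions}
We write $f\sim g$ when $f/g\to1$.
\begin{itemize}
  \item The functions $\phi$ and $a>0$ are real and $C^2$. The function $d$ is real and continuous, and $d(t)\to0$ as $t\to\infty$.
  \item We have $\phi(\tau_0)\ne0$, the zeros of $\phi$ are simple, and $t_{j+1}-t_j\to\pi$.
  \item As $j\to\infty$, we have $\phi(t_j+y)/\dot\phi(t_j)\to\sin y$ and $a(t_j+y)/a(t_j)\to1$ in $C^2$ on bounded sets of $y$.
  \item We have $b_j\sim(\pi j)^{-1}$, $\ a(t_j)\sim(\pi j)^{2/3}$ and $W_j-W_{j+1}\sim2/(\pi j^2)$.
\end{itemize}
These assumptions hold for the model $\phi=\sin t/t$, $a=t^{2/3}$, $d=0$. They also hold for every expanding flat Friedmann solution with a quadratic inflaton potential (Appendix~\ref{s:friedmann}).

\subsection{Growth of a typical mode}
For given $N$ we label the modes by $x\ge0$, where
\begin{equation}\label{e:x}
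  k^2=\lambda(\pi N)^{1/3}x .
\end{equation}
Then $\kappa_j^2=r_jx$, where $r_j$ does not depend on $\lambda$, and $r_j\sim(N/j)^{1/3}$ as $j\to\infty$ uniformly in $N$. Hence the random phase prediction $\sum_{j\le N}\ln(1+e^{-\pi\kappa_j^2})$ equals $NF(x)+o(N)$, where
\[
  F(x)=\int_0^1\ln\big(1+\exp(-\pi xs^{-1/3})\big)\,ds .
\]
The function $F$ is positive and decreasing, and $F(0)=\ln2$.

\begin{theorem}\label{t:mode}
Let $N\to\infty$ and $\lambda/N\to\infty$. For any compact interval $J\subset[0,\infty)$ the following holds.
\begin{enumerate}
  \item We have $\int_J\big|N^{-1}\ln(1+n_N)-F(x)\big|\,dx\to0$.
  \item Let $x$ be uniformly distributed in $J$. Then $(x,u_N)$ converges in distribution to $(x,e^{i\vartheta})$, where $\vartheta$ is uniform and independent of $x$. The ratio $(1+n_N)/(1+n_{N-1})$ converges in distribution to~\eqref{e:factor} with $\kappa^2=x$.
\end{enumerate}
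\end{theorem}
\noindent The factor~\eqref{e:factor} is less than $1$ with probability $\pi^{-1}\arctan e^{\pi\kappa^2/2}$, which is $1/4$ for $\kappa=0$.

\subsection{Total number of particles}
Theorem~\ref{t:mode} does not determine $\mathcal N_N$, because a few modes with unusually fast growth could dominate the integral. In the random phase model such outcomes do dominate the expectation: for $\kappa=0$ the mean of $1+2n_N$ is $3^N$. The next theorem shows that for most couplings there are no such modes.

\begin{theorem}\label{t:total}
Let $\ell\to\infty$, and let $N=N(\ell)$ satisfy $N/\ln\ell\to\infty$ and $N/\ell\to0$. For $\lambda\in[\ell,2\ell]$ outside a set of measure $o(\ell)$ we have, uniformly,
\[
  \sup_{x\ge0}\big(\ln(1+n_N)-NF(x)\big)\le o(N),\qquad \ln\mathcal N_N=(\ln2+o(1))N .
\]
\end{theorem}

The resonance ends when $N$ is of order $\lambda$. At this stage we label the modes by $E$, where $k^2=\lambda^{4/3}E$. Denote by $\gamma(q,z)$ the Floquet exponent of the Mathieu equation $\ddot X+(q+z^2\sin^2t)X=0$, so that the monodromy over the period $\pi$ has spectral radius $e^{\pi\gamma}$. Set
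\[
  G_T(E)=\int_0^T\gamma(Es^{-4/3},s^{-1})\,ds .
\]

\begin{theorem}\label{t:end}
Let $\lambda\to\infty$ and $\pi N/\lambda\to T\in(0,\infty)$. Then $\lambda^{-1}\ln(1+n_N)\to2G_T(E)$ in $L^1$ on compact intervals of $E\ge0$. If $T\ge\pi/(2\sqrt2)$, then
\[
  \ln\mathcal N_N=\Big(\frac{\pi}{\sqrt2}-2+o(1)\Big)\lambda .
\]
\end{theorem}
\noindent No values of $\lambda$ are excluded here. The constant is $0.2214\ldots$

\subsection{Log-normal law}
In Theorem~\ref{t:total} and in the next theorem, probability refers to the large parameter. This is Anosov's definition of probability in problems of averaging. Neishtadt and Okunev~\cite{NO} compute such probabilities for separatrix crossing from the almost linear dependence of a phase on the large parameter, and we use this device too. Set $\Li_2(y)=\sum_{p\ge1}y^p/p^2$.

\begin{theorem}\label{t:clt}
Suppose that $W_1,W_2,\dots$ are linearly independent over $\mathbb Q$. Fix $x\ge0$, and let $\lambda$ be uniformly distributed in $[\ell,2\ell]$. For fixed $N$ and $\ell\to\infty$ the phases $\theta_1,\dots,\theta_{N-1}$ modulo $2\pi$ become independent and uniform. If $\ell\to\infty$ and then $N\to\infty$, the distribution of
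\[
  N^{-1/2}\Big(\ln(1+n_N)-\sum_{j\le N}\ln(1+e^{-\pi\kappa_j^2})\Big)
\]
tends to the normal law with mean zero and variance
\[
  \sigma^2(x)=2\int_0^1\Li_2\Big(\frac1{1+\exp(\pi xs^{-1/3})}\Big)ds .
\]
\end{theorem}
\begin{remark}\label{r:generic}
For Friedmann solutions the condition on $W_j$ holds for all but countably many values of the Hubble parameter at $t_1$. This is proved in Appendix~\ref{s:friedmann}.
\end{remark}

\section{Details on a single scattering}\label{s:details}
Set $R(\theta)=\diag(e^{i\theta},e^{-i\theta})$. The following lemmas are proved in Section~\ref{s:estimates}. The first one is the scattering formula of~\cite{KLS} with the uniformity that we need.

\begin{lemma}[Scattering lemma]\label{l:scat}
There is a continuous map $S:[0,\infty)\to SU(1,1)$, with second row $(\beta(\kappa),\alpha(\kappa))$ and $|\beta|^2=|\alpha|^2-1=e^{-\pi\kappa^2}$, such that the following holds.
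\begin{enumerate}
  \item For any $c>0$ there is $C$ such that $\ln\|M_j\|\le C/(1+\kappa_j)$ whenever $\Lambda_j\ge c$.
  \item $M_j-R(\theta_j^+)S(\kappa_j)R(\theta_j^-)\to0$ as $\Lambda_j\to\infty$, uniformly in $j$ and in bounded $\kappa_j$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{l:phase}
Consider the phases as functions of $\lambda$ and $x$. Uniformly in $j$,
\begin{align}
  \partial_x\theta_j^\pm&=\frac{r_j}4\Big(\ln\frac{\Lambda_j}{\kappa_j^2}+O(1)\Big)\qquad\text{for }0<\kappa_j^2\le\Lambda_j,\label{e:dx}\\
  \partial_\lambda\theta_j&=W_j+O(\kappa_j^2/\lambda).\label{e:dl}
\end{align}
\end{lemma}

\section{Proofs: overview}\label{s:plan}
We never compute the phases modulo $2\pi$; only their derivatives in Lemma~\ref{l:phase} are used. The plan is as follows.
\begin{enumerate}
  \item By~\eqref{e:dx}, the phases rotate rapidly as $x$ changes, and all in the same direction. Together with analyticity in $k^2$, this makes the moments of $u_j$ vanish on average (Section~\ref{s:cancel}). Thus $\ln(1+n_N)$ has the predicted mean.
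  \item We split the product of the $M_j$ into blocks and bound $\ln(1+n_N)$ from above by the predicted value plus finitely many exponential sums (Section~\ref{s:upper}).
  \item Because of the expansion, the phases of distant blocks rotate at different speeds. So the exponential sums are small in mean square, both in $x$ and in $\lambda$. This gives Theorems~\ref{t:mode} and~\ref{t:total} (Sections~\ref{s:mode} and~\ref{s:total}).
  \item A contour integral and a convexity inequality give the maximum of $G_\infty$ (Section~\ref{s:sum}). Theorem~\ref{t:end} is proved in Section~\ref{s:end}, and Theorem~\ref{t:clt} in Section~\ref{s:clt}.
\end{enumerate}

In Sections~\ref{s:cancel}--\ref{s:total} we assume $N\to\infty$ and $\lambda/N\to\infty$, and we set $L=\ln(\lambda/N)$. We fix $\delta\in(0,1)$. The terms $o(1)$ are uniform in $\delta N\le j\le N$. For such $j$ we have $\ln\Lambda_j=L+O(1)$. So by~\eqref{e:dx}, for $x_0$ in a compact subset of $(0,\infty)$ and bounded real $z$,
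\begin{equation}\label{e:window}
  \theta_j^\pm(x_0+z/L)=\theta_j^\pm(x_0)+r_jz/4+o(1).
\end{equation}
We will use the Fej\'er kernel $K(z)=(1-\cos z)/(\pi z^2)$, for which $\int_{\mathbb R} K(z)e^{i\xi z}dz=\max(1-|\xi|,0)$.

\section{Cancellation lemma}\label{s:cancel}
For complex $k^2$, solutions of~\eqref{e:main} satisfy
\begin{equation}\label{e:monotone}
  \frac d{dt}\big(-2\im(\overline X\dot X)\big)=\frac{2\im k^2}{a^2}\,|X|^2 .
\end{equation}

\begin{lemma}\label{l:cancel}
For any integer $p\ge1$ and any compact interval $J\subset(0,\infty)$ we have $\int_Ju_j^p\,dx=o(1)$.
\end{lemma}
\begin{proof}
Fix $x_0\in J$. For complex $z$ consider~\eqref{e:main} with $x=x_0+z/L$, but define the variables~\eqref{e:v} using the frequency that corresponds to $x_0$. Take the solution with $v(\tau_0)=(0,1)$, and set $\zeta(z)=v_1(\tau_{j-1})/v_2(\tau_{j-1})$. By~\eqref{e:monotone}, $\zeta$ is holomorphic and $|\zeta|<1$ for $\im z\ge0$.

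Let $z$ be real and bounded. Replacing $x_0$ by $x_0+z/L$ multiplies $\omega$ by $1+O(1/L)$. So it changes the variables~\eqref{e:v} at $\tau_0$ and at $\tau_{j-1}$ by matrices in $SU(1,1)$ that are $O(1/L)$-close to the identity. The transfer matrix between these moments acts on $v_1/v_2$ as an isometry of the Poincar\'e disc, so these changes move $\zeta$ by only $O(1/L)$. With~\eqref{e:window} this gives
\begin{equation}\label{e:uz}
  u_j(x_0+z/L)=e^{2i\theta_j^-(x_0)}e^{ir_jz/2}\zeta(z)+o(1).
\end{equation}

For large $N$ we have $r_j\ge1/2$. Hence $K(z/4)e^{ipr_jz/2}\zeta^p(z)$ is holomorphic and $O(|z|^{-2})$ in the upper half-plane, and its integral over $\mathbb R$ is zero. By~\eqref{e:uz}, for any fixed $B$,
\[
  \Big|\int_{-B}^B\tfrac14K(z/4)\,u_j^p(x_0+z/L)\,dz\Big|\le C/B+o(1),
\]
uniformly in $x_0$. Integrate over $x_0\in J$. As $|u_j|<1$, the shift by $z/L$ changes the integral over $J$ by $O(B/L)$. We get $|\int_Ju_j^p\,dx|\le C/B+o(1)$, where $C$ does not depend on $B$. Now let $B\to\infty$.
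\end{proof}

\section{Upper bound lemma}\label{s:upper}
Fix an integer $m\ge2$. Let $\mathcal J$ be the set of multiples of $m$ in $[\delta N,N-m]$. For $\nu\in\mathbb Z^{m-1}$ set $\bar\nu=\nu_1+\dots+\nu_{m-1}$.

\begin{lemma}\label{l:upper}
Fix $x_*>0$. There are finitely many vectors $\nu$ with $\bar\nu\ne0$, and continuous functions $c_\nu(\kappa)$, such that uniformly in $x\in[0,x_*]$
\[
  \frac{\ln(1+n_N)}N\le F(x)+C\Big(\delta+\frac1m\Big)+2\sum_\nu|Z_\nu|+o(1),
\]
where $C$ does not depend on $\delta$ and $m$, and
\[
  Z_\nu=\frac1N\sum_{j\in\mathcal J}c_\nu(\kappa_j)\exp\Big(i\sum_{l=1}^{m-1}\nu_l\theta_{j+l}\Big).
\]
\end{lemma}
\begin{proof}
Set
\[
  \Phi_\kappa(\vartheta_1,\dots,\vartheta_{m-1})=\ln\big|\big(SR(\vartheta_{m-1})S\cdots R(\vartheta_1)S\big)_{22}\big|,\qquad S=S(\kappa).
\]
We first repeat the argument of~\cite{Herman, AvB}. Add $t$ to all $\vartheta_l$ and set $w=e^{2it}$. Up to a scalar of modulus one, $R(\vartheta_l+t)$ equals $\diag(e^{2i\vartheta_l}w,1)$. For $|w|\le1$ this matrix does not decrease $|v_2|^2-|v_1|^2$. So the matrix entry above becomes a polynomial in $w$ with no zeros in the closed unit disc, and its value at $w=0$ is $\alpha^m$. Therefore the mean of $\Phi_\kappa$ over $t$ is $m\ln|\alpha|$ for all $\vartheta$. In other words, every nonconstant Fourier mode of $\Phi_\kappa$ has $\bar\nu\ne0$.

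By Fej\'er's theorem, uniformly for $\kappa$ in a given compact set, $\Phi_\kappa$ is within $1/4$ of a finite sum
\[
  m\ln|\alpha(\kappa)|+\sum_\nu c_\nu(\kappa)e^{i\nu\cdot\vartheta},\qquad\bar\nu\ne0 .
\]
For $j\in\mathcal J$ and $l\le m$ we have $\kappa_{j+l}=\kappa_j+o(1)$. So by Lemma~\ref{l:scat}
\[
  \ln\|M_{j+m}\cdots M_{j+1}\|\le\ln2+\Phi_{\kappa_j}(\theta_{j+1},\dots,\theta_{j+m-1})+o(1).
\]
Sum over $j\in\mathcal J$. At most $\delta N+2m$ matrices lie outside the blocks, and their norms are bounded. It remains to note that the Riemann sum $2mN^{-1}\sum_{j\in\mathcal J}\ln|\alpha(\kappa_j)|$ is at most $F(x)+o(1)$.
\end{proof}

We will also need a standard mean square estimate. Suppose that $a_j$ are at most $N$ bounded numbers, and that the real numbers $\xi_j$ are at mutual distances at least $c/N$. Then
\begin{equation}\label{e:sieve}
  \frac1B\int_0^B\Big|\frac1N\sum_ja_je^{i\xi_jz}\Big|^2dz\le C\Big(\frac1B+\frac1N\Big).
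\end{equation}
Indeed, majorize the indicator of $[0,B]$ by a multiple of $K(z/B)$. Only pairs with $|\xi_j-\xi_{j'}|<1/B$ contribute, and there are $O(N+N^2/B)$ of them.

\section{Proof of Theorem~\ref{t:mode}}\label{s:mode}
Set $f(x)=N^{-1}\ln(1+n_N)$. By Lemma~\ref{l:scat}, $f$ is uniformly bounded, so we may assume $J\subset(0,\infty)$.

Let us find the mean of $f$. Lemma~\ref{l:scat} gives
\begin{equation}\label{e:ratio}
  \frac{1+n_j}{1+n_{j-1}}=|\alpha(\kappa_j)+\beta(\kappa_j)u_j|^2+o(1).
\end{equation}
As $|\beta/\alpha|\le2^{-1/2}$, we have the uniformly convergent expansion
\begin{equation}\label{e:series}
  \ln|\alpha+\beta u|^2=\ln|\alpha|^2+2\re\sum_{p\ge1}\frac{(-1)^{p-1}}p\Big(\frac{\beta u}\alpha\Big)^p,\qquad|u|\le1 .
\end{equation}
The functions $x\mapsto\beta(\kappa_j)/\alpha(\kappa_j)$ are equicontinuous on $J$. Approximating them by step functions and using Lemma~\ref{l:cancel}, we see that each term with $p\ge1$ has integral $o(1)$ over $J$. Sum over $\delta N\le j\le N$. The remaining steps contribute $O(\delta)$ to $f$. Letting $\delta\to0$, we get
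\begin{equation}\label{e:mean}
  \int_J(f-F)\,dx\to0 .
\end{equation}

Now take one of the sums $Z_\nu$, and set $x=x_0+z/L$ with $0\le z\le B$. By~\eqref{e:window},
\[
  \sum_l\nu_l\theta_{j+l}(x)=\sum_l\nu_l\theta_{j+l}(x_0)+\xi_jz+o(1),\qquad \xi_j=\frac{\bar\nu}2\Big(\frac Nj\Big)^{1/3},
\]
and $c_\nu(\kappa_j)$ changes by $o(1)$. As $\bar\nu\ne0$, we can apply~\eqref{e:sieve}. Integrating over $x_0\in J$ gives $\int_J|Z_\nu|^2dx\le C/B+o(1)$ for every $B$. Hence $Z_\nu\to0$ in $L^2(J)$. Lemma~\ref{l:upper}, with $\delta$ small and $m$ large, yields $\int_J\max(f-F,0)\,dx\to0$. Together with~\eqref{e:mean} this proves the first statement.

As $F>0$, the first statement implies that $n_{N-1}\to\infty$ and $|u_N|\to1$ in measure. By Lemma~\ref{l:cancel} the moments of $u_N$ over any subinterval of $J$ tend to zero. This gives the limit distribution of $(x,u_N)$. The last claim follows from~\eqref{e:ratio}, because $r_N\to1$. \qed

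\section{Proof of Theorem~\ref{t:total}}\label{s:total}
Here we set $L=\ln(\ell/N)$ and $B=\sqrt{\ell/N}$. Fix $\delta$, $m$, $x_*$ and one of the vectors $\nu$ from Lemma~\ref{l:upper}. We claim that
\begin{equation}\label{e:supZ}
  \sup_{0\le x\le x_*}|Z_\nu|\to0\quad\text{in probability, for $\lambda$ uniform in }[\ell,2\ell].
\end{equation}

Up to a remainder of length $o(\ell)$, split $[\ell,2\ell]$ into intervals $\lambda=\lambda_0+Nz$, $0\le z\le B$. As $BN=o(\ell)$, formula~\eqref{e:dl} gives on each of them
\[
  \sum_l\nu_l\theta_{j+l}(\lambda,x)=\sum_l\nu_l\theta_{j+l}(\lambda_0,x)+\xi_jz+o(1),\qquad \xi_j=N\sum_l\nu_lW_{j+l},
\]
uniformly in $x\le x_*$. Let $\tilde Z(z,x)$ be the sum $Z_\nu$ with these $o(1)$ terms dropped. By our assumption on $W_j$,
\[
  \xi_j-\xi_{j+1}=(\bar\nu+o(1))\frac{2N}{\pi j^2}.
\]
Since $\kappa_j$ does not depend on $\lambda$, the estimate~\eqref{e:sieve} applies to $\tilde Z$ for each $x$.

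Take a small $\eta>0$ and a grid in $[0,x_*]$ with step $\eta/L$. By~\eqref{e:dx} we have $|\partial_x\theta_j|\le C(L+|\ln x|)$. So between neighbouring grid points the phases, and hence $Z_\nu$, change by at most $C\eta+o(1)$. By Chebyshev's inequality, the fraction of $z\in[0,B]$ for which $|\tilde Z|>\eta$ at some grid point is at most
\[
  C\eta^{-3}L\Big(\frac1B+\frac1N\Big).
\]
This tends to zero, because $L=2\ln B$ and $L\le\ln\ell=o(N)$. As $\eta$ is arbitrary, \eqref{e:supZ} follows.

For $x\ge x_*$ the first part of Lemma~\ref{l:scat} gives $\ln(1+n_N)\le CN/\sqrt{x_*}$. Combine this with~\eqref{e:supZ} and Lemma~\ref{l:upper}, and let $x_*$, $m$ and $1/\delta$ tend to infinity slowly enough. We obtain the first estimate of the theorem outside a set of measure $o(\ell)$.

Since $F\le\ln2$ and $\ln\lambda=o(N)$, this estimate implies $\ln\mathcal N_N\le(\ln2+o(1))N$. Conversely, by Theorem~\ref{t:mode}, for all large $\ell$ and every $\lambda\in[\ell,2\ell]$ we have $\ln(1+n_N)\ge(F(2\eta)-\eta)N$ on at least half of the interval $\eta\le x\le2\eta$. These modes lie below the cutoff, and $k^2dk\ge dx$ for them. Letting $\eta\to0$ gives the matching lower bound. \qed

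\section{Sum rule lemma}\label{s:sum}
Set $c_0=\frac\pi2\big(\frac1{\sqrt2}-\frac2\pi\big)=\frac\pi{2\sqrt2}-1$.

\begin{lemma}\label{l:sum}
We have $G_\infty(E)\le c_0$ for all $E\ge0$, and $G_\infty(0)=c_0$.
\end{lemma}
\noindent For $E=0$ this is a trace formula for a periodic string, of a type familiar from the theory of the quasimomentum (cf.~\cite{MO, Korotyaev}). The main point of the lemma is the inequality for $E>0$.

\begin{proof}
\emph{1. The complex Floquet exponent.} Let $Q$ be continuous and $\pi$-periodic, with $\im Q\ge0$ and $\im Q\not\equiv0$. Denote its mean by $\langle Q\rangle$ and its supremum norm by $\|Q\|$. As in~\eqref{e:monotone}, the monodromy of $\ddot X+QX=0$ strictly increases $-\im(\overline X\dot X)$. So there is a growing Floquet solution for which $\rho=\dot X/X$ satisfies $\im\rho<0$. The function $\rho$ is periodic, and $\dot\rho+\rho^2+Q=0$. Set $w(Q)=\langle\rho\rangle$. Then $w$ is holomorphic in parameters, $\re w>0$ is the Floquet exponent, $\im w<0$, and the trace of the monodromy is $2\cosh\pi w$.

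Let $\tilde\rho$ be any periodic $C^1$ function with $\im\tilde\rho<0$. Then $\rho+\tilde\rho$ stays in the lower half-plane, so its logarithmic derivative has mean zero. By the equation for $\rho$, this derivative equals $\tilde\rho-\rho+(\dot{\tilde\rho}-\tilde\rho^2-Q)/(\rho+\tilde\rho)$. Hence
\begin{equation}\label{e:trial}
  |w-\langle\tilde\rho\rangle|\le\Big\langle\frac{|\dot{\tilde\rho}-\tilde\rho^2-Q|}{|\im\tilde\rho|}\Big\rangle .
\end{equation}
The choice $\tilde\rho=-i\|Q\|^{1/2}$ gives $|w|\le3\|Q\|^{1/2}$.

\emph{2. The contour integral.} In the quadrant $0<\arg z<\pi/2$ take $Q=Ez^{4/3}+z^2\sin^2t$, and set
\[
  w_0=w(\langle Q\rangle)=-i\sqrt{Ez^{4/3}+z^2/2},\qquad h(z)=w(Q)-w_0 .
\]
For $|z|\ge1$ we have $h=O(|z|)$. Take $\tilde\rho=-iz\sqrt{\sin^2t+\eta^2}$ in~\eqref{e:trial}. On a fixed ray the right-hand side is $O(\eta|z|)+o(|z|)$ as $|z|\to\infty$. Since $\eta$ is arbitrary and $\langle|\sin t|\rangle=2/\pi$, on each ray
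\[
  \frac{h(z)}z\to i\Big(\frac1{\sqrt2}-\frac2\pi\Big).
\]
For small $z$ the trace of the monodromy is $2-\pi^2\langle Q\rangle+O(\|Q\|^2)$, so $w^2-w_0^2=O(\|Q\|^2)$. Both $w$ and $w_0$ lie in the fourth quadrant, and $|w_0|^2\ge c\|Q\|$. Therefore $h=O(\|Q\|^{3/2})=O(|z|^2)$.

As $z$ approaches the positive real axis, $\re h$ tends to $\gamma(Ez^{4/3},z)$. The function $h$ extends continuously to the positive imaginary axis. For $E>0$ this is because $\im Q>0$ there. For $E=0$ we have $Q\le0$ there, so the growing Floquet solution is positive and $h$ is real.

Apply Cauchy's theorem to $h(z)/z^2$ in an annular sector and take real parts. Let the sides of the sector tend to the axes, and then let its radii tend to $0$ and $\infty$. The small arc contributes nothing and the large arc contributes $-c_0$. We obtain
\begin{equation}\label{e:sumrule}
  G_\infty(E)=\int_0^\infty\gamma(Ez^{4/3},z)\frac{dz}{z^2}=c_0+\int_0^\infty\im h(iy)\frac{dy}{y^2}.
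\end{equation}
This proves the lemma for $E=0$. It remains to show that $\im h(iy)\le0$ for $E>0$.

\emph{3. Convexity.} For $z=iy$ we have $Q=q-V$, where $V=y^2\sin^2t$ and $q=Ey^{4/3}e^{2\pi i/3}$. For $0<\vartheta<1$ let $\mu_n(\vartheta)>0$ be the eigenvalues of $\mathcal H=-d^2/dt^2+V$ with the condition $X(t+\pi)=e^{i\pi\vartheta}X(t)$. Let $D(q)$ be the trace of the monodromy. The entire function $D(q)-2\cos\pi\vartheta$ has order $1/2$, and its zeros are the $\mu_n$, all simple (see~\cite{MW}). By Hadamard's theorem,
\[
  (D(0)-2\cos\pi\vartheta)\prod_n\Big(1-\frac q{\mu_n}\Big)=D(q)-2\cos\pi\vartheta=e^{\pi w}(1-e^{-\pi w+i\pi\vartheta})(1-e^{-\pi w-i\pi\vartheta}).
\]
Follow the arguments of both sides along the segment from $0$ to $q$; at $0$ the value of $w$ is real and positive. Then integrate over $\vartheta$. The last two factors together contribute zero, and we get
\[
  \pi\im w=-\int_0^1\sum_n\chi(\mu_n(\vartheta))\,d\vartheta,\qquad \chi(\mu)=\arctan\frac{\im q}{\mu-\re q}.
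\]
The same formula holds for $w_0$, with the eigenvalues $(\vartheta+2l)^2+\langle V\rangle$, $l\in\mathbb Z$. These numbers are the diagonal entries of $\mathcal H$ in the orthonormal basis $e_l=\pi^{-1/2}e^{i(\vartheta+2l)t}$.

As $\re q<0<\im q$, the function $\chi$ is positive and convex on $[0,\infty)$. Jensen's inequality gives $\chi((\mathcal He_l,e_l))\le(\chi(\mathcal H)e_l,e_l)$. Summing over $l$ (this is the Peierls inequality) yields $\im w\le\im w_0$, as required.
\end{proof}

\section{Proof of Theorem~\ref{t:end}}\label{s:end}
We combine a subadditive upper bound with convergence at complex energies, as is done for Lyapunov exponents in~\cite{AD, Kr1}.

Fix $\delta\in(0,T)$, and set $s_j=\pi j/\lambda$ and $G^\delta=\int_\delta^T\gamma(Es^{-4/3},s^{-1})\,ds$. The function $G^\delta$ is continuous in $E\in\mathbb C$. Let $\tilde M_j$ be the transfer matrix from $\tau_{j-1}$ to $\tau_j$ in the variables~\eqref{e:v} with $\omega$ replaced by $1$. Let $\tilde P$ be the product of the $\tilde M_j$ over $\delta\lambda/\pi<j\le N$, and set $h_\lambda(E)=\lambda^{-1}\ln|\tilde P_{22}|$. For these $j$ and bounded $E\ge0$, the values $\omega(\tau_j)$ are bounded above and below. The earlier steps have bounded norms by Lemma~\ref{l:scat}. Hence
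\begin{equation}\label{e:cut}
  |\lambda^{-1}\ln(1+n_N)-2h_\lambda(E)|\le C\delta+o(1),
\end{equation}
where $C$ does not depend on $\delta$.

By our assumptions, $\tilde M_j=\mathcal M(s_j,E)+o(1)$ uniformly for bounded complex $E$. Here $\mathcal M(s,E)$ is the transfer matrix of $\ddot X+(Es^{-4/3}+s^{-2}\sin^2t)X=0$ over $[-\pi/2,\pi/2]$. Splitting $\tilde P$ into blocks of length $m$ gives
\[
  h_\lambda(E)\le\int_\delta^T\frac{\ln\|\mathcal M^m(s,E)\|}{\pi m}\,ds+o(1).
\]
Along $m=2,4,8,\dots$ the integrand decreases to $\gamma$, locally uniformly by Dini's theorem. Thus, uniformly for bounded $E$,
\begin{equation}\label{e:hup}
  h_\lambda(E)\le G^\delta(E)+o(1).
\end{equation}

By~\eqref{e:monotone} we have $|\tilde P_{22}|\ge1$ for $\im E\ge0$. So the functions $h_\lambda$ are harmonic in the upper half-plane, continuous up to the real axis, and uniformly bounded on bounded subsets of it.

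Fix $E$ with $\im E>0$. Then $\mathcal M(s,E)$ strictly increases $|v_2|^2-|v_1|^2$. Its action on $v_1/v_2$ maps the closed unit disc into a compact subset of the open disc, uniformly in $s\in[\delta,T]$. So this action is a uniform contraction of the Poincar\'e metric, and its fixed point corresponds to the eigenvalue of modulus $e^{\pi\gamma}$.

Apply the matrices $\tilde M_j$ successively to $(0,1)$. Any fixed number of matrices preceding $\tilde M_j$ are equal to $\mathcal M(s_j,E)+o(1)$. Hence, after the first $o(\lambda)$ steps, $v_1/v_2$ is $o(1)$-close to the current fixed point, and each step adds $\pi\gamma+o(1)$ to $\ln|v_2|$. Therefore $h_\lambda(E)\to G^\delta(E)$.

In a half-disc centred at $0$, any weak-$*$ limit of the boundary values of $h_\lambda$ has the harmonic extension $G^\delta$, and so coincides with $G^\delta$ almost everywhere on the boundary. Thus $h_\lambda\to G^\delta$ weakly on real intervals. With~\eqref{e:hup} this gives convergence in $L^1$. By Lemma~\ref{l:sum} we have $G^\delta\le G_T\le c_0$ for $E\ge0$. Letting $\delta\to0$ in~\eqref{e:cut} proves the first statement.

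For bounded $E\ge0$, the estimates~\eqref{e:cut} and~\eqref{e:hup} give $\ln(1+n_N)\le(2c_0+o(1))\lambda$ uniformly. For large $E$ we have $\kappa_j^2\ge cE$ for all $j\le N$, so $\ln(1+n_N)\le C\lambda/\sqrt E$ by Lemma~\ref{l:scat}. Hence $\ln\mathcal N_N\le(2c_0+o(1))\lambda$.

Lyapunov's criterion~\cite{MW} says that $\ddot X+QX=0$ is stable if $Q\ge0$ is $\pi$-periodic and $0<\pi\int_0^\pi Q\,dt\le4$. It gives $\gamma(0,s^{-1})=0$ for $s\ge\pi/(2\sqrt2)$. So $G_T(0)=c_0$ for $T\ge\pi/(2\sqrt2)$. By Fatou's lemma, for any $\eta>0$ we have $G_T>c_0-\eta$ on some interval of small positive $E$. The first statement, applied on this interval, gives $\ln\mathcal N_N\ge(2c_0-3\eta)\lambda$ for large $\lambda$. \qed

\section{Log-normal law (proof)}\label{s:clt}
\begin{proof}[Proof of Theorem~\ref{t:clt}]
Fix $N$. On an interval of $\lambda$ of length $\sqrt\ell$, formula~\eqref{e:dl} gives $\theta_j=\theta_j(\lambda_0)+(\lambda-\lambda_0)W_j+o(1)$. The first statement now follows from Weyl's criterion.

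By Lemma~\ref{l:scat}, $n_N$ converges in distribution to the occupation number of the product
\[
  S(\kappa_N)R(\vartheta_{N-1})\cdots R(\vartheta_1)S(\kappa_1)
\]
with independent uniform $\vartheta_j$. For this product~\eqref{e:ratio} is exact and $u_1=0$. For $j\ge2$, given $\vartheta_1,\dots,\vartheta_{j-2}$, the modulus of $u_j$ is determined and its argument is uniform. By~\eqref{e:series} the variables
\[
  \ln\frac{1+n_j}{1+n_{j-1}}-\ln(1+e^{-\pi\kappa_j^2})
\]
are bounded martingale differences with conditional variances $2\Li_2\big(|u_j|^2/(1+e^{\pi\kappa_j^2})\big)$.

For $j\ge\delta N$ the variable $\ln(1+n_{j-1})$ has mean at least $cN$ and variance $O(N)$. So $|u_j|\to1$ in probability, uniformly in such $j$. The terms with $j<\delta N$ contribute $O(\delta N)$ to the sum of the conditional variances. Hence this sum, divided by $N$, tends to $\sigma^2(x)$ in probability. The martingale central limit theorem~\cite[Chapter~3]{HH} completes the proof.
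\end{proof}

\section{Estimates related to a single scattering}\label{s:estimates}
On $[\tau_{j-1},\tau_j]$ set $y=t-t_j$, and omit the index $j$. Then
\[
  \omega^2=\Lambda^2p^2(y)+\Lambda\kappa^2e(y),\qquad p=\frac{\phi(t_j+y)}{\dot\phi(t_j)},\qquad e=\frac{a^2(t_j)}{a^2(t_j+y)}.
\]
We have $p(0)=0$ and $p'(0)=e(0)=1$. Uniformly in $j$, the $C^2$ norms of $p$ and $e$ are bounded, $|p|\ge c|y|$, $e\ge c$, and $c\le|y|\le C$ at the endpoints.

\subsection{The adiabatic estimate}
We use the Liouville--Green approximation (cf.~\cite[Chapter~6]{Olver}) in the following form. Consider $X''+(Q+q)X=0$ on an interval $I$, where $Q>0$ is $C^2$. Let $U$ be the transfer matrix over $I$ in the variables~\eqref{e:v} with $\sqrt Q$ in place of $\omega$. Then
\begin{equation}\label{e:LG}
  \Big\|U-R\Big(\int_I\sqrt Q\Big)\Big\|\le e^{C\epsilon}-1,\qquad
  \epsilon=\max_{\partial I}\frac{|Q'|}{Q^{3/2}}+\int_I\Big(\frac{|Q''|}{Q^{3/2}}+\frac{Q'^2}{Q^{5/2}}+\frac{|q|}{Q^{1/2}}\Big).
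\end{equation}
Indeed, as a function of $\int\sqrt Q$, the variable $Q^{1/4}X$ satisfies the equation of an oscillator with squared frequency $1+q/Q+Q^{-3/4}(Q^{-1/4})''$. Gronwall's inequality gives the integral term. The boundary term comes from returning to the variables~\eqref{e:v}.

We will take $Q=\omega^2$ or $Q=\omega^2+\Lambda/(1+\Lambda y^2)$. In both cases $|Q'|\le C(\Lambda Q^{1/2}+Q)$ and $|Q''|\le C(\Lambda^2+Q)$. Therefore
\begin{equation}\label{e:eps}
  \epsilon\le C\max_{\partial I}\Big(\frac\Lambda Q+\frac1{Q^{1/2}}\Big)+C\int_I\Big(\frac{\Lambda^2}{Q^{3/2}}+\frac{1+|q|}{Q^{1/2}}\Big)dy .
\end{equation}

\subsection{The transfer matrix}
\begin{proof}[Proof of Lemma~\ref{l:scat}]
1. For $\kappa\ge1$ take $Q=\omega^2\ge c(\Lambda^2y^2+\Lambda\kappa^2)$ and $q=d$. Then~\eqref{e:eps} gives $\epsilon\le C/\kappa$.

For $\kappa\le1$ take $Q=\omega^2+\Lambda/(1+\Lambda y^2)\ge c(\Lambda^2y^2+\Lambda)$ and $q=d-\Lambda/(1+\Lambda y^2)$. Then $\epsilon\le C$, and $Q$ is comparable to $\omega^2$ at the endpoints. In both cases the claim follows from~\eqref{e:LG}.

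2. Consider first the Weber equation $X''+(s^2+\kappa^2)X=0$. Let $U_Y$ be its transfer matrix over $[-Y,Y]$ in the variables~\eqref{e:v} with frequency $\sqrt{s^2+\kappa^2}$. Set $\Theta_Y=\int_0^Y\sqrt{s^2+\kappa^2}\,ds$. By~\eqref{e:LG},
\[
  R(-\Theta_Y)\,U_Y\,R(-\Theta_Y)=S(\kappa)+O(Y^{-2})\qquad\text{as }Y\to\infty,
\]
uniformly for bounded $\kappa$, with a continuous limit $S$. This is the scattering matrix of a parabolic barrier. The classical connection formula (\cite[\S50]{LL}, \cite{KLS}) says that the ratio $|\beta|^2$ of its reflection and transmission probabilities is $e^{-\pi\kappa^2}$.

Return to~\eqref{e:main} and fix a large $Y$. On the two intervals $|y|\ge Y/\sqrt\Lambda$ take $Q=\omega^2\ge c\Lambda^2y^2$. Then~\eqref{e:eps} gives $\epsilon\le CY^{-2}+o(1)$ as $\Lambda\to\infty$. On the middle interval set $s=\sqrt\Lambda\,y$. The coefficient of the rescaled equation tends to $s^2+\kappa^2$, uniformly in $j$. So the transfer matrix is $U_Y+o(1)$, and the integral of $\omega$ over each half of this interval is $\Theta_Y+o(1)$. Multiplying the three matrices gives
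\[
  M_j=R(\theta_j^+)S(\kappa)R(\theta_j^-)+O(Y^{-2})+o(1).
\]
As $Y$ is arbitrary, the lemma follows.
\end{proof}

\subsection{The phases}
\begin{proof}[Proof of Lemma~\ref{l:phase}]
As $\kappa^2=rx$, we have
\[
  \partial_x\omega=\frac r2\,\frac e{\sqrt{p^2+e\kappa^2/\Lambda}}=\frac r2\,\frac{1+O(y)}{\sqrt{y^2+\kappa^2/\Lambda}} .
\]
Integrating over one side of $y=0$ gives~\eqref{e:dx}.

For fixed $x$ the term $k^2/a^2$ is proportional to $\lambda$. Hence
\[
  0\le\partial_\lambda\omega-|\phi|=\frac{(\omega-\lambda|\phi|)^2}{2\lambda\omega}\le\frac{C\Lambda^2\kappa^4}{\lambda\omega^3}.
\]
As $\int\omega^{-3}dy\le C\Lambda^{-2}\kappa^{-2}$, and $\kappa_{j+1}$ is comparable to $\kappa_j$, we get~\eqref{e:dl}.
\end{proof}

\begin{appendices}
\section{The Friedmann background}\label{s:friedmann}
Measure time in units of the inverse inflaton mass $m_\phi^{-1}$, and $\phi$ in units of the reduced Planck mass $M$. The background equations are
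\[
  \ddot\phi+3H\dot\phi+\phi=0,\qquad 6H^2=\dot\phi^2+\phi^2,\qquad H=\dot a/a>0 .
\]
Consider a second scalar field with mass $g|\phi|$. Its Fourier modes, multiplied by $a^{3/2}$, satisfy~\eqref{e:main} with $d=-\frac94H^2-\frac32\dot H$.

Write $\phi=\sqrt6H\sin\psi$ and $\dot\phi=\sqrt6H\cos\psi$. Then
\[
  \dot H=-3H^2\cos^2\psi,\qquad\dot\psi=1+3H\sin\psi\cos\psi .
\]
By LaSalle's principle $H\to0$. This gives the first three assumptions of Section~\ref{s:assumptions}, for any $\tau_0$ with $\phi(\tau_0)\ne0$.

Set $H_j=H(t_j)$. We have $H_{j+1}=f(H_j)$ and $W_j=W(H_j)$, where $f$ and $W$ are real analytic on $(0,\infty)$. Using $\psi$ as the time, we see that they are also analytic at $0$, and
\[
  f(H)=H-\tfrac{3\pi}2H^2+O(H^3),\qquad W(H)=2\sqrt6\,H+O(H^2),\qquad \frac{a(t_{j+1})}{a(t_j)}=1+\pi H_j+O(H_j^2).
\]
Hence $H_j\sim2/(3\pi j)$, and $a^3(t_j)H_j^2$ has a positive limit. Moreover,
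\[
  b_j=\sqrt6H_j\sim\sqrt{8/3}\,(\pi j)^{-1},\qquad W_j-W_{j+1}\sim\sqrt{8/3}\cdot\frac2{\pi j^2}.
\]
So the last assumption holds after $\phi$, $a$ and $k$ are rescaled by constants. The resulting coupling is $\lambda=\sqrt{8/3}\,gM/m_\phi$.

\begin{proof}[Proof of Remark~\ref{r:generic}]
The operator $u\mapsto u\circ f-u$ raises the order of a zero at $H=0$ by exactly one. Applying its powers to $W$, we see that the functions $W,\ W\circ f,\ W\circ f\circ f,\dots$ are linearly independent. Thus each nontrivial integer combination of the $W_j$ is a nonzero analytic function of $H_1$, and has at most countably many zeros. There are countably many such combinations.
\end{proof}
\end{appendices}

\end{document}
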